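\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ei}{\operatorname{Ei}}

\begin{document}

\centerline{\LARGE \bf Equal weights are extremal}
\vspace*{.2cm}
\centerline{\LARGE \bf in the Bohr-Mottelson model}

\vspace*{1cm}

PACS: 03.65, 05.45

\vspace*{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
In \cite{GMS} it was pointed out that the Bohr-Mottelson model with equal
weights does not have semi-Poisson spacings. We consider this model with an
arbitrary distribution of weights of finite mean, and prove a comparison
theorem which holds at every distance. At fixed coupling, any mean-preserving
spread of the weights strictly increases the gap probability, the number
variance, and the fluctuations of every $k$-th neighbor spacing. Equal weights
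therefore give the most rigid spectrum. As a consequence, the semi-Poisson
distribution lies at a positive distance from the whole family. We also prove
that the number variance determines the modulus of the effective coupling and,
when they are finite, all moments of the weights.
\end{abstract}
\vspace{1cm}

This note is motivated by two questions which the Comment of Gorin, M\"uller
and \v{S}eba \cite{GMS} leaves open. Their objection to the universality of
the semi-Poisson distribution rests on one example, a rank-one perturbation
that couples equally to all levels. One may ask (i) whether another choice of
the perturbation restores the semi-Poisson distribution, at least in a limit,
and (ii) whether different choices share some other common statistics. We will
show that the answer to (i) is no. Concerning (ii), we will show that the
statistics depend on the perturbation in a strictly monotone way, and that they
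retain all of its moments.

The model was put forward as an example of intermediate statistics in
\cite{BGS99}, together with the semi-Poisson density $P(s)=4s\exp(-2s)$. For
equal weights the slope at the origin is $\pi\sqrt3/2$ rather than $4$
\cite{BGS99,GMS}. The closest later results are those of Bogomolny, Gerland
and Schmit \cite{BGS01} on the 2-point function, and of Bogomolny, Giraud and
Schmit \cite{BGS02} on the spacing distributions. These papers allow general
weights. They give exact representations by oscillatory integrals, from which
the behavior at small and at large $s$ is extracted. The expansion of the form
factor is treated in \cite{BG}. To our knowledge, neither a comparison of
different weights at finite $s$ nor the inverse problem has been treated.

Our main result is the comparison in Theorem 1. Theorem 2 draws the
consequences for $P(s)$, and Theorem 3 solves the inverse problem. \\

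We consider the $N\times N$ matrix
\begin{equation}
H_{ij}=e_i\delta_{ij}+t_it_j\;,\qquad t_i^2=\kappa r_i/N\;,\qquad \kappa>0\;.
\label{model}
\end{equation}
The $e_i$ are uniform on $[-1,1]$, the weights $r_i>0$ have a common law $\nu$
with $\av{r}=1$, and all these variables are independent. We unfold the
spectrum around an energy $\varepsilon_0\in(-1,1)$ and let $N\to\infty$. The
unfolded $e_j$ become a Poisson process of density one, and the levels
$\lambda_j$ of $H$ become the solutions of
\begin{equation}
F(x):=\lim_{R\to\infty}\sum_{|e_j|\le R}\frac{r_j}{e_j-x}=h\;,\qquad
h=-\frac2\kappa+\ln\frac{1+\varepsilon_0}{1-\varepsilon_0}\;.
\label{secular}
\end{equation}
All our statements refer to (\ref{secular}), with any real $h$. The case
studied in \cite{GMS} is $r\equiv1$, $h=0$.

This limit is well known \cite{BGS01,AW}, but we need the estimate behind it
when only $\av r$ is finite. Fix $x$ and consider the terms with $|e_j|>R$.
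The mean number of those with $r_j>|e_j|$ is $2\av{(r-R)_+}$, where
$u_\pm=\max(\pm u,0)$. The sum of the others has mean $O(1/R)$ and variance
$O(\av{r^2/\max(r,R)})$. Hence the series of independent terms converges, and
\begin{equation}
\sum_{|e_j|>R}\frac{r_j}{e_j-x}\longrightarrow0\quad
\mbox{in probability as }R\to\infty\;.
\label{tail}
\end{equation}
The same bounds hold for (\ref{model}), where the asymmetry of the band adds to
the mean and produces the logarithm in $h$. The series for $F(z)-F(0)$
converges absolutely, so $F$ is meromorphic and increases between its poles.
Shifting the cutoff changes the sum by $O(1/R)$ in mean, so $F$ is stationary.
Finally, $\av{e^{iuF(x)}}=\exp\av{\int(\cos(ur/e)-1)\,de}=e^{-\pi|u|}$. Thus
$F(x)$ has the same Cauchy distribution for every $\nu$.

Let $n(s)$ and $n_0(s)$ be the numbers of levels and of poles in $(0,s]$. The
function $\xi(x)=\one\{F(x)>h\}$ jumps up at each level and down at each pole.
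Therefore
\begin{equation}
n(s)=n_0(s)+\xi(s)-\xi(0)\;,\qquad \av{n(s)}=s\;.
\label{count}
\end{equation}
Let $S_k$ be the distance from a typical level to its $k$-th neighbor on the
right, so that $\av{S_k}=k$. The number of levels which lie in $(0,s]$ together
with their $k$-th neighbor is $(n(s)-k)_+$. Averaging gives
$\av{(n(s)-k)_+}=\av{(s-S_k)_+}$, or equivalently
\begin{equation}
Q_k(s):=\av{(k-n(s))_+}=\av{(S_k-s)_+}\;.
\label{Q}
\end{equation}
In particular $E(s):=Q_1(s)$ is the gap probability, and $P=E''$.

Recall that two laws of equal mean are in \emph{convex order},
$\nu_0\preceq\nu_1$, if every convex function has an average under $\nu_1$ at
least as large as under $\nu_0$. It suffices to test the functions $(a-r)_+$,
or the functions $(r-a)_+$, for all $a$ \cite{SS}.

\begin{theorem}
Fix $h$, and let $\nu_0\preceq\nu_1$ be two different weight laws. Then for
every $s>0$ and every $k\ge1$,
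\begin{equation}
Q_k^{\nu_0}(s)<Q_k^{\nu_1}(s)<Q_k^{\rm Poisson}(s)\;.
\label{main}
\end{equation}
Thus $n(s)$ and $S_k$ increase in convex order with the weights. The gap
probability and the number variance increase strictly. At each $s>0$, both are
minimized by equal weights and by no other weight law.
\end{theorem}

The assertions after (\ref{main}) follow from (\ref{Q}), from
$n^2=n+2\sum_{k\ge1}(n-k)_+$, and from Jensen's inequality. As an example,
multiplying $r$ by an independent factor of mean one moves it up in convex
order. This gives the chain
\[
1\;\preceq\;2\sin^2\phi_1\;\preceq\;4\sin^2\phi_1\sin^2\phi_2\;\preceq\;
8\sin^2\phi_1\sin^2\phi_2\sin^2\phi_3
\]
with independent uniform angles. These weights model a point scatterer in a box
when periodic boundary conditions are replaced by Dirichlet conditions, one
direction at a time (cf.\ \cite{BGS02}).

The idea of the proof is to add one pole of weight $r$ and to integrate over
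its position, as in spectral averaging \cite{SW}. The result is a convex
function of $r$ plus a singular term. We will see that the singular term
becomes affine in $r$ after an average over $h$, so that it drops out of the
comparison.

Fix $s$ and $k$, and write $n=n(s)$ and
\[
G(x)=\frac1{h-F(x)}\;,\qquad g=G(0)-G(s)\;,\qquad M=n-\one\{g>0\}\;.
\]
We first note that
\begin{equation}
M=n_0(s)-\one\{F(0)>F(s)\}\;,
\label{M}
\end{equation}
so that $M$ \emph{does not depend on} $h$. Indeed, if $F(0)$ and $F(s)$ are on
the same side of $h$, then $n=n_0$, and $g>0$ is equivalent to $F(0)>F(s)$. If
$F(0)<h<F(s)$, then $n=n_0+1$ and $g>0$. If $F(s)<h<F(0)$, then $n=n_0-1$ and
$g<0$.

Now add a pole at $e$ with weight $r$. Treating the two signs of $G(x)$
separately, one finds for almost every $e$
\[
\one\{e<x\}+\one\Big\{F(x)+\frac r{e-x}>h\Big\}-\one\{F(x)>h\}
=\one\{e<x+rG(x)\}\;.
\]
By (\ref{count}) the new number of levels is therefore
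\[
n^{e,r}=n+\one\{e<s+rG(s)\}-\one\{e<rG(0)\}\;.
\]
Take $R\ge2s$, and put $T(u)=\max(-R,\min(R,u))$ and
\[
d=T(s+rG(s))-T(rG(0))\;.
\]
As $e$ runs over $[-R,R]$, the count rises by one on a set of length $d_+$ and
falls by one on a set of length $d_-$. Hence
\begin{align}
\int_{-R}^R\big[(k-n^{e,r})_+-(k-n)_+\big]\,de
&=-\one\{n<k\}\,d+\one\{n=k\}\,d_-\nonumber\\
&=-\one\{M<k\}\,d+\one\{n=k,\,g>0\}\,d_+\;.
\label{insert}
\end{align}
In the second line we used $d_-=0$ for $g\le0$, and $d_-=d_+-d$ for $g>0$.
Since $T$ is nondecreasing with slope at most one, $d_+\le(s-rg)_+$. So the
last term of (\ref{insert}) lies between $0$ and $s$.

Next we interpolate between the two laws. Put $\Delta=\nu_1-\nu_0$ and
$\nu_t=\nu_0+t\Delta$. Let $\av{\cdot}_{t,R}$ be the average in which the
weights have law $\nu_t$ for $|e_j|\le R$ and law $\nu_0$ elsewhere. We use the
perturbation formula for Poisson processes \cite{Last}. It states that if a
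Poisson process $\eta$ has the finite intensity measure
$(1-t)\omega_0+t\omega_1$ and $\Phi$ is bounded, then
\[
\frac{d}{dt}\av{\Phi(\eta)}
=\int\av{\Phi(\eta+\delta_y)-\Phi(\eta)}\,(\omega_1-\omega_0)(dy)\;.
\]
We apply it to the pairs $(e_j,r_j)$ with $|e_j|\le R$, keeping the others
fixed. With (\ref{insert}) this gives
\begin{multline}
\av{(k-n)_+}_{1,R}-\av{(k-n)_+}_{0,R}\\
=\int_0^1dt\int\Delta(dr)\,
\big\langle-\one\{M<k\}\,d+\one\{n=k,\,g>0\}\,d_+\big\rangle_{t,R}\;.
\label{interp}
\end{multline}

We integrate (\ref{interp}) over $h$ against a smooth probability density
$\chi$ of compact support. For $x\in\{0,s\}$ and any real $w$ we claim that
\begin{equation}
\Big|\int\chi(h)\,T\Big(x+\frac r{h-w}\Big)dh-x-r\tilde\chi(w)\Big|
\le C\min\Big(1+r,\frac{(1+r)^2}R\Big)\;,
\label{hilbert}
\end{equation}
where $\tilde\chi(w)=\int_0^\infty[\chi(w+u)-\chi(w-u)]\,du/u$ and $C$ depends
only on $\chi$ and $s$. For $x=0$ the integral equals
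\[
\int_0^\infty[\chi(w+u)-\chi(w-u)]\min(R,r/u)\,du\;.
\]
It differs from $r\tilde\chi(w)$ by at most $2\|\chi'\|_\infty r^2/R$, and also
by at most $(2\|\chi'\|_\infty+1)r$. Passing to $x=s$ increases $T$ by an
amount between $0$ and $s$, and by exactly $s$ unless $|h-w|<r/(R-s)$. This
proves (\ref{hilbert}).

By (\ref{M}), the factor $\one\{M<k\}$ can be taken out of the integrals over
$h$ and $r$. By (\ref{hilbert}) with $w=F(0)$ and $w=F(s)$, the average of $d$
over $h$ is an affine function of $r$, up to twice the error bound. Affine
functions have integral zero against $\Delta$. The integral of the error
against $\nu_0+\nu_1$ tends to zero by dominated convergence. Thus the first
term on the right of (\ref{interp}) disappears as $R\to\infty$.

For the other terms, (\ref{tail}) shows that the joint law of
$(n_0,F(0),F(s))$ under $\av{\cdot}_{t,R}$ converges to that of the model with
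weights $\nu_t$. In that model $F(0)\neq h$ and $F(s)\ne h$ almost surely. So
the law of $(n,g)$ converges too, and for fixed $t,h,r$ we have $d=s-rg$ with
probability tending to one. Define
\[
W(g)=\int(s-rg)_+\,\Delta(dr)\quad(g>0)\;,\qquad W(g)=0\quad(g\le0)\;.
\]
This function is bounded and continuous. Bounded convergence now yields
\begin{equation}
Q_k^{\nu_1}(s)-Q_k^{\nu_0}(s)=\int_0^1\big\langle\one\{n=k\}\,W(g)
\big\rangle_{\nu_t}\,dt\;,
\label{exact}
\end{equation}
at first after integration against $\chi$. Both sides are continuous in $h$,
because $F(0)$ and $F(s)$ have no atoms. Hence (\ref{exact}) holds for every
$h$. This identity is valid for any two weight laws of mean one.

If $\nu_0\preceq\nu_1$, then $W\ge0$. If moreover $\nu_0\neq\nu_1$, then $W>0$
near some $g_0>0$. To obtain a strict inequality it is enough to show that,
with positive probability, $n_0=k-1$ and $(F(0),F(s))$ is as close as we like
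to $(h-2/g_0,\,h+2/g_0)$. For then $n=k$ and $g$ is close to $g_0$.

Choose $r_0>0$ in the support of $\nu_t$ and use only poles of this weight.
Place $k-1$ of them in $(0,s)$. Their contribution to $F(s)-F(0)$ is not
positive. A pole at $e>s$ contributes $r_0s/(e(e-s))$, which takes every
positive value, so one such pole brings the difference to $4/g_0$. It remains
to shift both values by a common constant $c$. If $c\ne0$, then $m$ poles near
$mr_0/c$ do this with an error that vanishes as $m\to\infty$. For large $R$,
the actual configuration in $[-R,R]$ is close to this finite one with positive
probability. Independently, the remainder is small with positive probability,
by (\ref{tail}). This proves the first inequality in (\ref{main}).

For the second, multiply the weights by independent copies of a variable $B$ of
mean one, equal to $\epsilon$ with probability $1-\epsilon$ and to
$\epsilon^{-1}-1+\epsilon$ otherwise. This strictly increases them in convex
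order. As $\epsilon\to0$,
\[
\av{|F(s)-F(0)|^{3/4}}\le\av{r^{3/4}}\av{B^{3/4}}
\int\Big|\frac s{e(e-s)}\Big|^{3/4}de\longrightarrow0\;.
\]
Since $F(0)$ keeps its Cauchy law, (\ref{count}) gives $\Prob(n\ne n_0)\to0$.
Hence $Q_k^\nu\le Q_k^{\rm Poisson}$ for every $\nu$. The inequality is strict,
because every $\nu$ lies strictly below another weight law. This completes the
proof of Theorem 1. \\

We turn to the nearest-neighbor distribution. Its slope at the origin and its
rate of decay are defined by
\[
\sigma=\lim_{s\to0}\frac{2\,\Prob(S_1\le s)}{s^2}\;,\qquad
\mu=-\lim_{s\to\infty}\frac{\ln E(s)}s\;.
\]
The semi-Poisson distribution has $E(s)=(1+s)e^{-2s}$ and $(\sigma,\mu)=(4,2)$.
Put $\sigma_*=\pi\sqrt3/2$. Let $\mu_*=1.4513\ldots$ be the
Ramanujan-Soldner constant, defined by $\Ei(\ln\mu_*)=0$, where $\Ei$ is the
exponential integral.

\begin{theorem}
(a) There is an absolute constant $c>0$ such that for all $\nu$, $h$ and $s>0$,
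\begin{equation}
c\,(1+s)^{-1/2}e^{-\mu_*s}\le E(s)<e^{-s}\;.
\label{uniform}
\end{equation}
There is an absolute constant $\delta>0$ such that every spacing distribution
of the family, and every mixture of them, differs from semi-Poisson by at least
$\delta$ in the supremum norm of the cumulative distributions.

(b) Let $h$ range over $\mathbb R$, and $\nu$ over the weight laws with compact
support in $(0,\infty)$. Then $\sigma$ and $\mu$ exist. The pairs which occur
are exactly $(\sigma_*,\mu_*)$ and those with $\sigma\ge\sigma_*$,
$1<\mu<\mu_*$. The pair $(\sigma_*,\mu_*)$ occurs only for $r\equiv1$, $h=0$.
\end{theorem}

By the asymptotic formula (77) of \cite{BGS02}, the left side of
(\ref{uniform}) has the true order of magnitude for $r\equiv1$, $h=0$.

For the proof suppose first that $0<a\le r\le b$. Put $I(v)=e^v-1-v\Ei(v)$ for
$v>0$, so that $I'=-\Ei$ and $I''<0$. We will use
\begin{equation}
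\sigma=\frac\pi6\av{\frac{(r_1+r_2+r_3)^{3/2}}{\sqrt{r_1r_2r_3}}}\;,\qquad
\mu=1+\max_{v>0}\big[\av{I(vr)}-|h|v\big]\;,
\label{ends}
\end{equation}
with independent weights $r_1,r_2,r_3$. We do not claim these expressions as
new. The first is the three-level calculation of \cite{GMS,BGS01} with weights,
and the second is the saddle point result of \cite{BGS02}. We derive them here
with bounds on the neglected terms.

Let $X/s$ and $Y/s$ be the contributions of the poles outside $[0,s]$ to $F(0)$
and $F(s)$. Then $X\le Y$, and by reflection $-Y$ has the same law as $X$. If
$n_0=0$, there is a gap exactly when $X>hs$ or $Y<hs$. If $n_0=1$, a gap
requires $F(0)>h>F(s)$. The pole is at distance at least $s/2$ from one
endpoint, so in this case $X>hs-2b$ or $Y<hs+2b$. If $n_0\ge2$ there is no gap.
With $Z=X+|h|s$ we obtain
\begin{equation}
e^{-s}\,\Prob(Z>0)\le E(s)\le2(1+s)e^{-s}\,\Prob(Z>-2b)\;.
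\label{sandwich}
\end{equation}
The scaled poles $u_j=e_j/s$ have density $s$. Therefore
$X=\sum_{u_j\notin[0,1]}r_j/u_j$ has the law of a L\'evy process at time $s$.
The principal value of $\int_{u\notin[0,1]}(e^{v/u}-1)\,du$ vanishes at $v=0$
and has derivative $\Ei(v)$, so it equals $-I(v)$. At the maximizer $v$ in
(\ref{ends}), which solves $\av{r\Ei(vr)}=-|h|$, we thus have
\[
\av{e^{vZ}}=e^{-(\mu-1)s}\;,
\]
where for the moment $\mu$ denotes the expression in (\ref{ends}). Markov's
inequality gives $\Prob(Z>-2b)\le e^{2bv}e^{-(\mu-1)s}$. Under the measure
tilted by $e^{vZ}$, the L\'evy process $Z$ is centered, with positive variance
and finite third moment. By the Berry-Esseen theorem there is a $K$ such that
the tilted probability of $0<Z<K$ exceeds $s^{-1/2}$ for all large $s$. Hence
\begin{equation}
\Prob(Z>0)\ge e^{-vK}s^{-1/2}e^{-(\mu-1)s}
\label{lower}
\end{equation}
for large $s$. Together with (\ref{sandwich}) this proves the formula for
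$\mu$.

Now let $\nu$ and $h$ be arbitrary. By Theorem 1, $E(s)$ is at least the gap
probability for equal weights and the same $h$. By (\ref{sandwich}) the latter
is at least $e^{-s}\Prob(X>0)$, computed with $r\equiv1$. This bound depends on
neither $\nu$ nor $h$. For $r\equiv1$, $h=0$, formula (\ref{ends}) gives
$\mu=\mu_*$. So (\ref{lower}) proves the lower bound in (\ref{uniform}) for
large $s$, and it extends to all $s$ because $E$ decreases. The upper bound is
part of Theorem 1.

Since $\mu_*<2$, there are absolute constants $s_0,\delta>0$ with
$E(s_0)\ge(1+s_0)e^{-2s_0}+\delta s_0$. This inequality is preserved by
mixtures. Every spacing law of mean one satisfies
$E(s)=1-s+\int_0^s\Prob(S_1\le u)\,du$, and part (a) follows.

For the slope we return to $a\le r\le b$ and evaluate $\av{(n(s)-1)_+}$ as
$s\to0$. In the scaled variables the interval is $(0,1]$ and the right side of
the secular equation is $hs$. Call a pole near if $|u_j|\le L$, where $L$ is
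large and fixed. Let $\varphi(x)$ be the sum of $r_j/(u_j-x)$ over the other
poles. It increases on $[0,1]$. Its values at $0$ and $1$ are L\'evy processes
at time $s$ with jumps bounded by $\beta=b/(L-1)$. Their exponential moments at
$\pm\beta^{-1}\ln(1/s)$ therefore stay bounded as $s\to0$. For $L$ large enough
it follows that
\begin{equation}
\Prob\Big(\max_{[0,1]}|\varphi|\ge a/2\Big)=O(s^{a/(2\beta)})=O(s^4)\;.
\label{far}
\end{equation}

Two consecutive levels in $(0,1]$ enclose a pole. Suppose there is at most one
other near pole. Then at one of the two levels the near terms have a common
sign, and their sum has modulus at least $a$. For small $s$ this forces the
event in (\ref{far}). Configurations with four or more near poles also
contribute $O(s^4)$, because $n\le n_0+1$. There remain those with exactly
three. Since $\max_{[0,1]}|\varphi-hs|\to0$ in probability, (\ref{count}) gives
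\[
\av{(n(s)-1)_+}=\frac{s^3}6\av{V}+o(s^3)\;,
\]
where $V$ is the volume of the set of $(u_1,u_2,u_3)\in[-L,L]^3$ for which
$\sum_{i=1}^3r_i/(u_i-x)$ has both zeros in $(0,1)$.

Put $\rho=r_1+r_2+r_3$ and $w_i=u_i-u_3$. The distance $D$ between the two
zeros satisfies
\[
\rho^2D^2=\big[(r_2+r_3)w_1+(r_1+r_3)w_2\big]^2-4\rho r_3w_1w_2\;.
\]
Thus $D^2$ is a positive quadratic form of determinant $4r_1r_2r_3/\rho^3$. In
particular the admissible triples are bounded uniformly in the weights, and the
restriction to $[-L,L]^3$ is void for large $L$. Integrating over translations
first,
\[
V=\int(1-D)_+\,dw_1dw_2=\frac\pi3\Big(\frac{\rho^3}{4r_1r_2r_3}\Big)^{1/2}\;.
\]
We have shown that $\int_0^s\Prob(S_1\le u)\,du\sim\av Vs^3/6$. The integrand
is monotone, so this relation may be differentiated. Hence $\sigma=\av V$, as
stated in (\ref{ends}).

The inequality of the arithmetic and geometric means gives
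$\sigma\ge\sigma_*$. Since $I'(0+)=\infty$, we have $\mu>1$. Strict concavity
of $I$ gives $\mu\le\mu_*$, with equality only for $r\equiv1$, $h=0$.
Conversely, prescribe $\sigma_0\ge\sigma_*$ and $1<\mu_0<\mu_*$. Let $r$ equal
$a\in(0,1]$ with probability $p$, and $(1-pa)/(1-p)$ otherwise. Inserting
$v=\ln\mu_*$ in (\ref{ends}) shows that, for $p$ small and $h=0$, we have
$\mu>\mu_0$ for every $a$. As $a$ goes from $1$ to $0$, the slope goes
continuously from $\sigma_*$ to infinity, so we can arrange $\sigma=\sigma_0$.
Increasing $|h|$ then lowers $\mu$ continuously towards $1$ and leaves $\sigma$
unchanged. This proves part (b). \\

Theorem 1 separates weight laws which are comparable in convex order. Our last
result needs no such relation, and it allows the coupling to vary as well. The
reflection $x\to-x$ changes $h$ into $-h$, so the sign of $h$ cannot be seen in
the number variance.

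\begin{theorem}
Consider weight laws whose moments $m_q=\av{r^q}$ are all finite. The number
variance, as a function of $s$, determines $|h|$ and every $m_q$. In
particular, among weight laws with a finite exponential moment, different pairs
$(\nu,|h|)$ have different number variances.
\end{theorem}

The last statement covers all bounded weights and the Porter-Thomas
distribution. It follows from the first because such laws are determined by
their moments.

For the proof we may assume $h\ge0$. The number variance determines the
covariances of the counts in any two intervals. It therefore determines
$\av{|A|^2}$, where
\[
A=\sum_j\frac1{(\lambda_j-z)^2}\;,\qquad z=iy\;,\quad y>0\;.
\]
We expand this average for $y\to\infty$. The expansion of the logarithm below
was used for equal weights in Section VI of \cite{BGS01}. What we add is a
remainder bound and the observation that each order contains one new moment,
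with a nonzero coefficient.

Put $A_0=\sum_j(e_j-z)^{-2}$, $f=F(z)-i\pi$ and $\gamma=1/(h-i\pi)$. In the
upper half plane, the imaginary part of $\ln(F-h)$ is a bounded harmonic
function with boundary values $\pi(1-\xi)$. Partial integration and Poisson's
integral formula give
\begin{equation}
A-A_0=2\int\frac{\xi(x)\,dx}{(x-z)^3}=-\partial_z^2\ln(1-\gamma f)\;.
\label{trace}
\end{equation}
In particular $|A-A_0|\le4/y^2$.

The variables $A_0,f,f',f''$ are centered sums over the Poisson process. Their
kernels are $(e-z)^{-2}$ for $A_0$ and $j!\,r(e-z)^{-1-j}$ for $f^{(j)}$. A
joint cumulant of two or more of these variables and their conjugates is the
integral of the product of the kernels against $de\,\nu(dr)$. By scaling it
equals
\begin{equation}
\mbox{const}\cdot m_p\,y^{1-\tau}\;,
\label{cumulant}
\end{equation}
where $p$ is the number of factors of type $f^{(j)}$ or $\overline{f^{(j)}}$,
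and $\tau$ is the total degree of the denominators. Closing the contour shows
that it vanishes unless both conjugated and unconjugated factors are present.

It follows that $f^{(j)}=O(y^{-j-1/2})$ and $A_0=O(y^{-3/2})$ in every $L^p$
norm with $p<\infty$. Hence the probability of $|\gamma f|>1/2$ decreases
faster than any power of $y$. On that event we use $|A-A_0|\le4/y^2$. On its
complement we expand the logarithm in (\ref{trace}) to order $J\geq1$, with a
remainder bounded by a constant times $|f|^J|f''|+|f|^{J-1}|f'|^2$. This gives,
in $L^2$,
\[
A=\sum_{p=0}^JA_p+O(y^{-(J+5)/2})\;,\qquad
A_p=\frac{\gamma^p}p\,\partial_z^2f^p\quad(p\ge1)\;.
\]

We write $\av{A_p\overline{A_{p'}}}$ as a sum of products of cumulants. By
(\ref{cumulant}), a product of $\ell$ cumulants has the form
\[
\mbox{const}\cdot\gamma^p\bar\gamma^{p'}m_{p_1}\cdots m_{p_\ell}\,y^{-3-q}\;,
\qquad \sum_ip_i=p+p'\;,\qquad q=1+\sum_i(p_i-1)\;.
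\]
If $p=0$ or $p'=0$, only $\ell=1$ contributes. If $\ell\ge2$, then all
$p_i\ge2$, and consequently all $p_i<q$. In every case $p+p'\le2q$, so each
order receives finitely many terms.

The terms with $\ell=1$ are found by keeping a single pole $(e,r)$. Then $A_p$
is replaced by $(p+1)(\gamma r)^p(e-z)^{-p-2}$. These are the Taylor terms in
$r$ of $(e-z-\gamma r)^{-2}$, and
\[
\int\frac{de}{|e-iy-\gamma r|^4}=\frac\pi{2(y+\Gamma r)^3}\;,\qquad
\Gamma={\rm Im}\,\gamma=\frac\pi{h^2+\pi^2}\;.
\]
We arrive at the asymptotic expansion $\av{|A|^2}\sim\sum_{q\ge0}a_qy^{-3-q}$
with
\begin{equation}
a_q=\frac\pi2\binom{q+2}2(-\Gamma)^q\,m_q
+U_q(\gamma,\bar\gamma,m_2,\ldots,m_{q-1})\;.
\label{coeff}
\end{equation}
Here the $U_q$ are universal polynomials, and $U_0=U_1=U_2=0$. The coefficient
$a_1=-3\pi\Gamma/2$ determines $h\ge0$, and hence $\gamma$. Since $\Gamma>0$,
equation (\ref{coeff}) then yields $m_2,m_3,\ldots$ in turn. This proves
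Theorem 3.

Throughout, the unperturbed levels are independent, as in \cite{GMS}. Rigorous
spacing results for a point scatterer on the cubic three-torus, where the
unperturbed spectrum is arithmetic, can be found in \cite{Kurlberg,Lutsko}. \\

In summary, the equal-weight model of \cite{GMS} is an endpoint of its family.
At any given coupling, all other weights give statistics which lie strictly
between it and Poisson, at every distance. The semi-Poisson slope $4$ can be
obtained by tuning the weights, but the decay rate never exceeds
$1.4513\ldots$, and the semi-Poisson distribution cannot even be approached.
Since the number variance retains every moment of the weights, no universality
holds within the family either. We have not decided whether $E(s)$ is monotone
in $|h|$ at fixed $s$, or whether $P(s)$ alone determines $\nu$.

\end{document}
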